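# Fast rates for vector quantization by counting points near the cell boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levrard proved that, under a margin condition, the excess distortion of empirical $k$-means is $O(1/n)$, with explicit dependence on the parameters. We give a short elementary proof of both inequalities of his theorem, with numerical constants and no dependence on the dimension. The fast rate comes from a deterministic inequality. Besides the classical $n^{-1/2}$ bound, it needs only a sample mean for each optimal codebook and a count of the sample points near the optimal cell boundaries.

## 1. Statement

Let $k\ge2$, let $P$ be a probability measure on $\mathbb R^d$, and let $P_n$ be the empirical measure of an i.i.d. sample $X_1,\dots,X_n$ from $P$. For a codebook $c\in(\mathbb R^d)^k$ put
$$\gamma_c(y)=\min_j\|y-c_j\|^2,\qquad R(c)=P\gamma_c,\qquad R_n(c)=P_n\gamma_c .$$
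Write $R^*=\min R$ and $\ell(c)=R(c)-R^*$. Let $\mathcal M$ be the set of minimizers of $R$, and let $\hat c$ be any minimizer of $R_n$. Let $V_i(c)$ be the closed Voronoi cell of $c_i$, and define
$$B=\min_{a\in\mathcal M,\ i\ne j}\|a_i-a_j\|,\qquad p=\min_{a\in\mathcal M,\ i}P(V_i(a)),$$
$$N=\bigcup_{a\in\mathcal M,\ i\ne j}V_i(a)\cap V_j(a),\qquad \Delta(y)=\operatorname{dist}(y,N).$$

We assume Levrard's margin condition with radius $r_0>0$ and his $\varepsilon$-separation:

- **(H1)** $P$ is supported in $\mathbb B=\{\|y\|\le M\}$, and $\mathcal M$ is finite.
- **(H2)** $P(\Delta\le t)\le\lambda t$ for $0\le t\le r_0$, where $\lambda=Bp/(128M^2)$.
- **(H3)** Every local minimizer $c\notin\mathcal M$ of $R$ has $\ell(c)\ge\varepsilon>0$.

Set
$$\kappa_0=4kM^2\max\Big\{\frac1\varepsilon,\ \frac{64M^2}{pB^2r_0^2}\Big\}.$$
Theorem 3.1 of [L13] says that each of the following holds with probability larger than $1-2e^{-x}$:
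$$\ell(\hat c)\le C_0\kappa_0\frac{|\mathcal M|^2R^*}{n}+\kappa_0^3\frac{C_1}{n^2}+\frac{(\kappa_0C_2+C_3)x}{n},\tag{A}$$
$$\ell(\hat c)\le C_0'\kappa_0\frac{M^2kd\,\big(\log(4|\mathcal M|\sqrt{kd})+1\big)}{n}+\frac{(144\kappa_0+64)M^2x}{n}.\tag{B}$$
Here $C_0$ and $C_0'$ are absolute constants, and $C_2$ and $C_3$ are polynomial in $M$ and in $k$ and $\sqrt k$ respectively. The constant $C_1$ is built from square roots of polynomials in $k,\log k,d,B,M$.

We prove one inequality that contains both. Let $m\le|\mathcal M|$ be the number of optimal codebooks up to relabeling, and put
$$\Gamma=\min\{mR^*,\ R^*+16M^2\log m\}.$$

**Theorem.** *Assume (H1)–(H3). For all $n\ge1$ and $x>0$, with probability larger than $1-2e^{-x}$,*
$$\ell(\hat c)\le\frac{\kappa_0}{n}\Big(8\Gamma+144M^2x+2^{11}kM^2\min\Big\{1,\frac{2^{10}\kappa_0^2}{n}\Big\}\Big).\tag{1}$$

Since $\Gamma\le|\mathcal M|R^*$, this gives (A) with $C_0=8$, $C_1=2^{21}kM^2$, $C_2=144M^2$ and $C_3=0$. Since $R^*\le R(0)\le M^2$, we also have $\Gamma\le M^2(1+16\log m)$, which gives (B) with $C_0'=2^{11}$.

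## 2. Previous proofs and what is new

The proof in [L13] applies a localization theorem derived from [BBM] three times. That theorem rests on Talagrand's inequality and peeling. Its hypotheses are verified by two chaining arguments, the Mendelson–Vershynin entropy bound and a pseudo-dimension computation.

The simplest earlier proof I know is in the published version [L15]. It keeps the localization theorem and replaces chaining by Gaussian comparison. It gives a bound of order $\kappa_0M^2(k+\log m+x)/n$, also in Hilbert spaces. This improves (B), but its leading term scales with $M^2$, whereas that of (A) scales with $R^*$. The refinement [L18] gives expected excess distortion $O\big(M^2(k+\log m)/(np)\big)$ for large $n$. Recent general results for nonconvex risks with quadratic growth [ZEI] use chaining and peeling.

**What is new.** The proof below uses no localization theorem, local complexity, Talagrand inequality, peeling, chaining or Gaussian comparison. Two observations replace them.

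1. The empirical measure itself satisfies the margin inequality, up to a factor $4$ and an additive error of mean at most $3/n$. So one geometric lemma applies to both $P$ and $P_n$.
2. With the partition held fixed, the empirical risk is exactly quadratic. The $n^{-1/2}$ bound controls its quadratic part on one sphere of fixed radius, and homogeneity then controls it at every scale.

The result is also stronger than (A): $|\mathcal M|^2$ becomes $m$, and the $n^{-2}$ term no longer depends on $d$.

**Borrowed ideas.** Splitting the loss into a fixed-partition part and a boundary remainder goes back to Pollard [P]. It is used in [L13] and [CK], where the remainder is treated as an empirical process indexed by codebooks. Lemmas 1 and 2 adapt the geometric argument of [L13], which builds on [AGG]. Using the slow rate to reach a neighborhood of $\mathcal M$ follows [L18], and the slow rate is due to [BDL]. Lemma 4(a) is a variant of the classical linear bounds for empirical distribution functions [SW, Ch. 10]. Everything needed from these sources is proved here.

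**Tools.** We quote three textbook facts. For a uniformly bounded class $F$ of functions and independent uniform signs $\sigma_s$, write $\mathcal R(F)=\mathbb E\sup_{f\in F}\frac1n\sum_s\sigma_sf(X_s)$.

- *Symmetrization* [SB, Lemma 26.2]. For either sign, $\mathbb E\sup_{f\in F}\pm(P-P_n)f\le2\mathcal R(F)$.
- *Contraction* [SB, Lemma 26.9]. If $\phi:\mathbb R\to\mathbb R$ is $1$-Lipschitz, then $\mathcal R(\phi\circ F)\le\mathcal R(F)$.
- *McDiarmid's inequality* [BLM, Theorem 6.2]. If changing one sample point changes a statistic $T$ by at most $b/n$, then $\mathbb P\big(T>\mathbb ET+b\sqrt{x/(2n)}\big)\le e^{-x}$.

The first two are used only for the $n^{-1/2}$ bound.

## 3. A deterministic inequality

### Preliminaries

We have $B,p>0$. Otherwise some optimal codebook would have a redundant code point, which could be moved freely, making $\mathcal M$ infinite.

Let $\pi$ project each code point onto $\mathbb B$. It moves a code point outside $\mathbb B$ strictly closer to every point of $\mathbb B$. Hence $R(\pi c)\le R(c)$ and $\mathcal M\subset\mathbb B^k$. Likewise, a code point of $\hat c$ outside $\mathbb B$ is nearest to no sample point. Replacing it by a copy of a code point inside $\mathbb B$ preserves $R_n$ and cannot decrease $R$. So we may assume $\hat c\in\mathbb B^k$.

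The set $N$ meets the segment joining two code points of an optimal codebook, so $\Delta\le2M$ on $\mathbb B$. As $B\le2M$, we have $2M\lambda<1$, and (H2) forces $r_0<2M$. Therefore
$$\rho:=\frac{Br_0}{4M}\le M,\qquad \delta:=\frac{4kM^2}{\kappa_0}=\min\Big\{\varepsilon,\frac{p\rho^2}{4}\Big\},\qquad \kappa_0\ge\frac{32}{p}.\tag{2}$$

By (H2), $P(N)=0$. We may thus take the sample in $\mathcal X=\mathbb B\setminus N$, which the cells of each $a\in\mathcal M$ partition. For $y\in\mathcal X$ define
$$\xi_a(y)=\big((y-a_i)\mathbf 1_{V_i(a)}(y)\big)_{i\le k}\in(\mathbb R^d)^k .$$
In the Euclidean norm of $(\mathbb R^d)^k$, we have $\|\xi_a(y)\|^2=\gamma_a(y)\le4M^2$.

### The cost of keeping the partition fixed

**Lemma 1.** *Let $a\in\mathcal M$. Let $\mu$ be a probability measure on $\mathcal X$ with $\mu(\Delta\le t)\le\alpha\lambda t+w$ for $0\le t\le r_0$. Put $q_\mu(h)=\sum_i\mu(V_i(a))\|h_i\|^2$. Then, for $\|h\|\le\rho$,*
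$$0\le q_\mu(h)-2\langle\mu\xi_a,h\rangle-\mu(\gamma_{a+h}-\gamma_a)\le\frac\alpha8\,p\|h\|^2+8Mw\|h\|.$$

*Proof.* The middle expression equals $\mu g$, where
$$g(y)=\|y-a_i-h_i\|^2-\gamma_{a+h}(y)\ge0\qquad\text{for }y\in\mathcal X\cap V_i(a).$$
Fix such a $y$ and $j\ne i$, and let $H$ be the bisecting hyperplane of $a_i$ and $a_j$. Every segment from $y$ to $H$ meets the boundary of $V_i(a)$, and hence meets $N$. Thus
$$\|y-a_j\|^2-\|y-a_i\|^2=2\|a_i-a_j\|\operatorname{dist}(y,H)\ge2B\Delta(y).$$
Put $\tau=4M\|h\|/B\le r_0$. Expanding the squares and using $\|h_i\|\le M$ gives
$$\|y-a_i-h_i\|^2-\|y-a_j-h_j\|^2\le5M\|h_i\|+4M\|h_j\|-2B\Delta(y)\le2B\big(\tau-\Delta(y)\big).$$
So $g\le2B(\tau-\Delta)_+$, and
$$\mu g\le2B\int_0^\tau\mu(\Delta\le t)\,dt\le\alpha B\lambda\tau^2+2Bw\tau=\frac\alpha8\,p\|h\|^2+8Mw\|h\|.\qquad\square$$

Take $\mu=P$, $\alpha=1$ and $w=0$, and write $q=q_P$, so that $q(h)\ge p\|h\|^2$. We get $0\le\ell(a+h)\le q(h)-2\langle P\xi_a,h\rangle$ for all small $h$. This forces $P\xi_a=0$, and the lemma then yields
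$$\tfrac78\,q(h)\le\ell(a+h)\le q(h)\qquad(\|h\|\le\rho).\tag{3}$$

**Lemma 2.** *If $c\in\mathbb B^k$ and $\ell(c)<\delta$, then $\operatorname{dist}(c,\mathcal M)<\rho$.*

*Proof.* Suppose the compact set $A=\{c\in\mathbb B^k:\operatorname{dist}(c,\mathcal M)\ge\rho\}$ is nonempty, and let $b$ minimize $\ell$ on it. If $\operatorname{dist}(b,\mathcal M)=\rho$, then $\ell(b)\ge\frac78p\rho^2\ge\delta$ by (3). Otherwise every $c$ near $b$ has $\pi c\in A$, so $R(c)\ge R(\pi c)\ge R(b)$. Then $b$ is a local minimizer, and $\ell(b)\ge\varepsilon\ge\delta$ by (H3). $\square$

### The key step

Define the statistics
$$D=\sup_{c,c'\in(2\mathbb B)^k}(P-P_n)(\gamma_c-\gamma_{c'}),\qquad W=\sup_{0\le t\le r_0}\big[P_n(\Delta\le t)-4\lambda t\big],$$
$$S_a=\|P_n\xi_a\|+4MW,\qquad S=\max_{a\in\mathcal M}S_a .$$

**Proposition 3.** *We always have $\ell(\hat c)\le D$. If $D\le\delta/2$, then $\ell(\hat c)\le64S^2/p$.*

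*Proof.* The first claim follows from $R_n(\hat c)\le R_n(a)$ for $a\in\mathcal M$.

Suppose $D\le\delta/2$, so that $D\le p\rho^2/8$. By Lemma 2, $\hat c=a+\hat h$ with $a\in\mathcal M$ and $\|\hat h\|<\rho$. Lemma 1 applies to $\mu=P_n$ with $\alpha=4$ and $w=W$. Write $q_n=q_{P_n}$.

If $\|h\|=\rho$ and $\langle P_n\xi_a,h\rangle\ge0$, the left inequality of Lemma 1 and (3) give
$$q_n(h)\ge R_n(a+h)-R_n(a)\ge\ell(a+h)-D\ge\tfrac78q(h)-\tfrac18p\rho^2\ge\tfrac34q(h).$$
Every vector is a real multiple of such an $h$, and $q_n$ and $q$ are quadratic forms. Hence $q_n\ge\frac34q$ everywhere.

The right inequality of Lemma 1 now gives
$$0\ge R_n(\hat c)-R_n(a)\ge q_n(\hat h)-\tfrac12q(\hat h)-2S\|\hat h\|\ge\tfrac14q(\hat h)-2S\sqrt{q(\hat h)/p}.$$
By (3), $\ell(\hat c)\le q(\hat h)\le64S^2/p$. $\square$

## 4. Two expectations

**Lemma 4.** *(a) $\mathbb EW\le3/n$. (b) $\mathbb ED\le32kM^2/\sqrt n$.*

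*Proof.* (a) For $1\le j\le n$, let $E_j$ be the event that at least $j$ sample points satisfy $\Delta\le\min\{r_0,\ j/(4n\lambda)\}$. By (H2) and a union bound,
$$\mathbb P(E_j)\le\binom nj\Big(\frac j{4n}\Big)^j\le\Big(\frac e4\Big)^j .$$
For any $t\in[0,r_0]$, the event $E_j$ occurs for every integer $j$ with $4n\lambda t<j\le nP_n(\Delta\le t)$. There are at least $nP_n(\Delta\le t)-4n\lambda t$ such integers. So $nW\le\sum_j\mathbf 1_{E_j}$, and $n\,\mathbb EW\le e/(4-e)<3$.

(b) Let $F_1=\{y\mapsto\|u\|^2-2\langle y,u\rangle:\|u\|\le2M\}$, and let $F_j$ consist of the minima of $j$ members of $F_1$. Then $F_k=\{\gamma_c-\|\cdot\|^2:c\in(2\mathbb B)^k\}$, so
$$D=\sup_{f\in F_k}(P-P_n)f+\sup_{f\in F_k}(P_n-P)f.\tag{4}$$
By Cauchy–Schwarz,
$$\mathcal R(F_1)\le4M^2\,\mathbb E\Big|\frac1n\sum_s\sigma_s\Big|+4M\,\mathbb E\Big\|\frac1n\sum_s\sigma_sX_s\Big\|\le\frac{8M^2}{\sqrt n}.$$
Since $\min(f,g)=\frac12(f+g)-\frac12|f-g|$, contraction gives $\mathcal R(F_{j+1})\le\mathcal R(F_j)+\mathcal R(F_1)$. By symmetrization, $\mathbb ED\le4\mathcal R(F_k)\le32kM^2/\sqrt n$. $\square$

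## 5. Proof of the theorem

**Concentration of $D$.** The members of $F_k$ are $4M$-Lipschitz. By (4), changing one sample point changes $D$ by at most $16M^2/n$. As $16/\sqrt2<12$, McDiarmid's inequality shows that, with probability larger than $1-e^{-x}$,
$$D\le u+v,\qquad\text{where } u=\frac{32kM^2}{\sqrt n},\quad v=12M^2\sqrt{\frac xn}.\tag{5}$$

**Concentration of $S$.** Since $P\xi_a=0$, we have $\mathbb E\|P_n\xi_a\|^2=R^*/n$. Relabeling $a$ does not change $\|P_n\xi_a\|$, so $\mathbb E\max_a\|P_n\xi_a\|^2\le mR^*/n$. With Lemma 4(a),
$$\mathbb ES_a\le\sqrt{\frac{R^*}n}+\frac{12M}n,\qquad \mathbb ES\le\sqrt{\frac{mR^*}n}+\frac{12M}n .$$
Changing one sample point changes $S$, and each $S_a$, by at most $8M/n$. Apply McDiarmid's inequality either to $S$ at level $x$, or to the $m$ variables $S_a$ at level $x+\log m$ with a union bound, according to which term attains the minimum in $\Gamma$. Using $(b_1+b_2+b_3)^2\le4b_1^2+4b_2^2+2b_3^2$, we get, with probability at least $1-e^{-x}$,
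$$S^2\le\frac4n\Big(\Gamma+16M^2x+\frac{144M^2}{n}\Big).\tag{6}$$

**Conclusion.** Assume (5) and (6). If $D\le\delta/2$, then Proposition 3 and (2) give
$$\ell(\hat c)\le2\kappa_0S^2\le\frac{\kappa_0}n\Big(8\Gamma+128M^2x+\frac{1152M^2}n\Big).$$
This implies (1), because $\kappa_0\ge1$.

If $D>\delta/2$, put $z=\max(u,v)$. Then $\ell(\hat c)\le D\le2z$ and $4z/\delta>1$, so
$$\ell(\hat c)\le2z\,(4z/\delta)^j\qquad\text{for every }j\ge0 .$$
Recall that $\delta=4kM^2/\kappa_0$.

- If $z=v$, then $j=1$ gives $\ell(\hat c)\le288\kappa_0M^2x/(kn)\le144\kappa_0M^2x/n$.
- If $z=u$, then $4z/\delta=32\kappa_0/\sqrt n$. The choices $j=1$ and $j=3$ give $\ell(\hat c)\le2^{11}\kappa_0kM^2n^{-1}\min\{1,\ 2^{10}\kappa_0^2/n\}$.

In every case (1) holds. $\blacksquare$

## 6. Two by-products

Neither is needed for the theorem.

**A sharper rate for large $n$.** If $n\ge(32\kappa_0)^2$, then $\mathbb ED\le\delta/4$. McDiarmid's inequality then gives $\mathbb P(D>\delta/2)\le e^{-nk^2/(128\kappa_0^2)}$. Integrating (6), and using Proposition 3 and $\ell(\hat c)\le4M^2$, we obtain
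$$\mathbb E\,\ell(\hat c)\le\frac{256\,(\Gamma+160M^2)}{np}+4M^2e^{-nk^2/(128\kappa_0^2)}.$$
This replaces $k+\log m$ by $1+\log m$ in the leading term of [L18, Theorem 1].

**The setting of [L15].** There the space is a separable Hilbert space, and (H2) is assumed separately for the cell boundaries of each $a\in\mathcal M$. Define $\Delta$ and $W$ separately for each $a$. Only the bound on $\mathbb ES$ used a common $W$, so the argument goes through with $\Gamma=R^*+16M^2\log m$.

Finite dimension was used only for the existence of minimizers. For $R$ and $R_n$ this follows from weak compactness and weak lower semicontinuity. In Lemma 2, suppose $\beta=\inf_A\ell<\delta$. Take a minimizing sequence $b+h^\nu\in A$ with $b\in\mathbb B^k$ and $h^\nu\to0$ weakly. Expanding squares and using dominated convergence,
$$\sup_{0\le s\le1}\ell(b+sh^\nu)\le\ell(b+h^\nu)+2\sum_j\int|\langle y-b_j,h_j^\nu\rangle|\,dP(y)\longrightarrow\beta .$$
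So $\ell(b)\le\beta$. For large $\nu$, the segment from $b$ to $b+h^\nu$ avoids the set $\{\operatorname{dist}(\cdot,\mathcal M)=\rho\}$, on which $\ell\ge\delta$. Hence $b\in A$, the infimum is attained, and the proof of Lemma 2 applies. Replacing $x$ by $x+\log2$ in (1) now gives the bound of [L15, Theorem 3.1].
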